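\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\Hom}{Hom}
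\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Resonant Flats and Alexander Invariants]
{Resonant Flats and Alexander Invariants of Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_q$ be the $q^{\text{th}}$ integral homology group of the maximal
abelian cover of the complement of a complex hyperplane arrangement.  Using
only the intersection lattice, we attach to each character a family of flats,
its core.  We show that, near the character, the Fitting ideals of $B_q$
involve only the variables specified by the core.  It follows that the
associated primes of $B_q$ and the components of the characteristic varieties,
isolated points included, are drawn from an explicit list of translated tori.
The list is finite and depends only on the lattice.  This holds in every degree
and every characteristic.  Over $\C$, we obtain a combinatorial formula for the
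twisted Betti numbers at each character whose torus contains the identity.  We
do not settle whether the lattice decides which of the remaining tori occur in
degree one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a central arrangement of $n$ complex hyperplanes, with
intersection lattice $L$ and projectivized complement $U$.  The homology
groups $B_q$ of the maximal abelian cover of $U$ are modules over a Laurent
polynomial ring $\Lambda$.  The first of them is the Alexander invariant of
$\A$.  Closely related to these modules are the characteristic varieties,
which record the rank one local systems on $U$ whose homology jumps.  A basic
question is how much of this structure can be seen in $L$.

Cohen and Suciu~\cite{CS} proved that $L$ determines those components of the
first complex characteristic varieties which pass through the identity
$\bone$.  See also Libgober and Yuzvinsky~\cite{LY}, and Cohen and
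Orlik~\cite{CO} for higher degrees.  There are other components.  An isolated
point appears in~\cite{CS}, and positive-dimensional components missing
$\bone$ were found by Suciu~\cite{Su} and Cohen~\cite{Co}.  By work of
Arapura~\cite{Ar} and of Budur and Wang~\cite{BW}, all complex components are
torsion-translated subtori.  These general theorems do not say which subtori
or which translations can occur.  Whether $L$ determines them in degree one
is an open problem.  So is its special case concerning the first Betti number
of the Milnor fiber; see Xie, Yu, and Zheng~\cite{XYZ} for recent progress.

In this paper, we show that $L$ confines all components to an explicit finite
list, and that the same list controls the modules $B_q$ over the integers.
For a flat $X$, write $t_X$ for the product of the variables $t_i$ indexed by
the hyperplanes containing $X$.  A family of flats is \emph{balanced} if its
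members can be given positive weights so that all hyperplanes of $\A$ receive
the same total weight.  A \emph{layer} is a connected component of the
solution set of the equations $t_X=1$, where $X$ runs through a balanced
family of proper dense flats of rank at most $q+1$.  Among the flats of this
kind with $t_X=1$ at a given character $\bt$, there is a largest balanced
family, the \emph{core} of $\bt$.  It defines a layer $S(\bt)$ through $\bt$.

\begin{theo}
Let $\A$ be a central complex arrangement, and let $q\ge 1$.
\begin{enumerate}
\item Every associated prime of the integral module $B_q$, or of one of its
Fitting ideals, is the ideal of a layer over some field.
\item Over any algebraically closed field, the $q^{\text{th}}$ twisted Betti
number at $\bt$ equals its generic value on $S(\bt)$.  In particular, every
irreducible component of every characteristic variety is a layer.
\item If $\bt$ is a complex character and $\bone\in S(\bt)$, this Betti number
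is given by a formula involving only $L$.
\end{enumerate}
\end{theo}

The first assertion includes embedded primes and primes arising from integer
torsion.  It comes with a description of the Fitting ideals themselves: near
any point of $\operatorname{Spec}\Lambda$, they are constant along the layer
(Theorem~\ref{thm:fitting}).

Several earlier results are close to these.  Over $\C$, the Hodge numbers of
unitary local systems are constant on the polytopes studied by
Libgober~\cite{Li} and Budur~\cite{Bu}, and this offers another approach to
the complex case of (2).  It does not reach embedded primes, integer torsion,
or positive characteristic.  The hypersurfaces $t_X=1$ are known to make up
the union of the local cohomology support loci~\cite{BLSW}.  When the core is
empty, (2) is a nonresonance statement of the kind proved by Cohen, Dimca, and
Orlik~\cite{CDO} and by Xie~\cite{Xi}.

The proof is topological.  We map $U$ to $\C^*$ by a product of powers of the
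defining linear forms, and show that the part of $U$ lying over a small
punctured disc is acyclic for suitable coefficients.  What is left lies over a
simply-connected region, so one variable drops out of the chain complex.  The
idea of studying such modules by pushing forward to $\C^*$ is familiar from
the work of Gabber and Loeser~\cite{GL} on Mellin transforms.  Here it matters
that only one of the two ends of $\C^*$ is needed.  Linear programming duality
then leads to balanced families.

The theorem does not solve the open problem mentioned above, since it does not
decide which layers missing $\bone$ are components.  In
Section~\ref{sec:lines}, we exhibit two arrangements of twelve lines which
show that this can be a delicate matter.

\section{Alexander Invariants and Balanced Families}
\label{sec:prelim}

In this section, we fix notation and introduce the combinatorial objects used
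in the paper.

\subsection{Alexander Invariants}
Let $\A=\{H_1,\dots,H_n\}$ be a central arrangement in $\C^\ell$, with
$H_i=\ker f_i$.  We may assume that $\A$ is essential and that $\ell\ge2$.
Let $U\subset\CP^{\ell-1}$ be the projectivized complement.  For
$X\subseteq[n]=\{1,\dots,n\}$, put $e_X=\sum_{i\in X}e_i$.  Meridians give
identifications
\[
K=H_1(U;\Z)=\Z^n/\Z e_{[n]},\qquad
\Lambda=\Z K=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]/(t_1\cdots t_n-1).
\]
The element $e_X\in K$ corresponds to the monomial $t_X=\prod_{i\in X}t_i$.
The dual lattice $K^\vee$ consists of the vectors $\lambda\in\Z^n$ with sum
zero.  We write $\lambda_X=\lambda(e_X)=\sum_{i\in X}\lambda_i$.

Let $U'$ be the maximal abelian cover of $U$.  Its singular chain complex
$C_\bullet$ is a complex of free $\Lambda$-modules, and the modules
$B_q=H_q(C_\bullet)$ are finitely generated.  Denote their Fitting ideals by
$F_k(B_q)$.  Since the complement of $\A$ in $\C^\ell$ is $U\times\C^*$, the
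module $B_1$ is the Alexander invariant considered in~\cite{CS}.

Let $\kk$ be an algebraically closed field, and let $T=\Hom(K,\kk^*)$.  A
character $\bt\in T$ makes $\kk$ into a $\Lambda$-module $\kk_\bt$.  Set
\[
b_q(\bt)=\dim H_q(C_\bullet\otimes_\Lambda\kk_\bt),\qquad
V_{q,k}=\{\bt\in T\mid b_q(\bt)\ge k\}.
\]
The \emph{characteristic varieties} $V_{q,k}$ are Zariski closed, because $U$
has the homotopy type of a finite complex.  For $\kk=\C$, the variety
$V_{1,k}$ agrees away from $\bone$ with the variety $V_k(\A)$ of~\cite{CS}.

\subsection{Dense Flats}
\label{sub:dense}
We identify a flat with the set $X\subseteq[n]$ of indices of the hyperplanes
containing it.  The flat is \emph{dense} if $\{H_i\mid i\in X\}$ is not a
product of two non-empty arrangements.  This is a property of the lattice.
Fix $q\ge1$ from now on, and let $\DD$ be the set of dense flats $X$ with
\[
1\le\rank X\le\min\{q+1,\ell-1\}.
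\]
If $q=1$ and $\ell=3$, then $\DD$ consists of the lines of the projective
arrangement and its points of multiplicity at least three.

Suppose that $\ell>q+2$, and intersect $\A$ with a generic subspace of
dimension $q+2$.  By the Lefschetz theorem of Hamm and L\^e~\cite{HL}, the
space $U$ is obtained from the complement of the section, up to homotopy, by
attaching cells of dimension at least $q+2$.  Thus $K$, $B_q$, $b_q$, and
$\DD$ are unchanged.  In proofs, we may therefore assume that $\ell\le q+2$,
so that $\DD$ contains all dense flats of rank between $1$ and $\ell-1$.

\subsection{Cores}
A family $\FF\subseteq\DD$ is \emph{balanced} if there are real numbers
$m_X>0$ such that
\[
\sum_{X\in\FF}m_Xe_X=0\quad\text{in }K\otimes\R .
\]
Equivalently, $\sum_{X\ni i}m_X$ is independent of $i$.  The empty family is
balanced, and so is any union of balanced families.  Hence each
$\RR\subseteq\DD$ has a largest balanced subfamily, which we call its
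\emph{core}.

For a family $\FF$, let $K_\FF$ be the subgroup of those elements of $K$ that
have a non-zero multiple in the span of $\{e_X\mid X\in\FF\}$.  Then $K/K_\FF$
is free abelian, and the group
\[
\Gamma_\FF=K_\FF/\langle e_X\mid X\in\FF\rangle
\]
is finite.  Its order divides a non-zero minor of a matrix of zeros and ones
with $n$ columns, so it is at most $n^{n/2}$ by Hadamard's inequality.

\begin{lem}
\label{lem:gordan}
Let $\CC$ be the core of $\RR\subseteq\DD$, and assume that $K_\CC\ne K$.  For
each finite set $E\subset K\setminus K_\CC$, there is a primitive vector
$\lambda\in K^\vee$ which vanishes on $K_\CC$, vanishes nowhere on $E$, and
satisfies $\lambda_X\le0$ for all $X\in\RR$.
\end{lem}

\begin{proof}
Suppose that the vectors $e_X$, for $X\in\RR\setminus\CC$, satisfy a
non-trivial relation with non-negative coefficients in $(K/K_\CC)\otimes\R$.
Lift it to a relation in $K\otimes\R$ which also involves the members of
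$\CC$, with coefficients of either sign.  Adding a large multiple of a
positive relation for $\CC$, we obtain a balanced subfamily of $\RR$ larger
than $\CC$.  This is impossible.

By Gordan's theorem, the linear functionals on $(K/K_\CC)\otimes\R$ that are
negative on all these vectors form a non-empty open cone.  Choose a non-zero
rational point of this cone off the hyperplanes defined by $E$, and rescale it
by a positive number.
\end{proof}

\subsection{Layers}
Let $\FF$ be balanced.  The group
\[
G_\FF=\{\bt\in T\mid t_X=1\text{ for all }X\in\FF\}
\]
has identity component $\Hom(K/K_\FF,\kk^*)$ and component group
$\Hom(\Gamma_\FF,\kk^*)$.  The connected components of the groups $G_\FF$ will
be called \emph{layers}.  There are finitely many of them, each is a
torsion-translated subtorus, and they depend only on $L$, $q$, and $\kk$.

A flat $X\in\DD$ is \emph{resonant} at $\bt$ if $t_X=1$.  Let $\CC(\bt)$ be
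the core of the family of resonant flats, and let $S(\bt)$ be the component of
$G_{\CC(\bt)}$ through $\bt$.

There are parallel notions for a prime ideal $\fp\subset\Lambda$.  Put
$\RR(\fp)=\{X\in\DD\mid t_X-1\in\fp\}$, and let $\CC(\fp)$ be its core.  Write
$\fp\cap\Z=(p)$, where $p$ is zero or a prime number.  We say that $\fp$ is a
\emph{layer prime} if, for some balanced family $\FF$, it is minimal among the
primes containing $p$ and the elements $t_X-1$, $X\in\FF$.  Such a prime is
the ideal of all elements of $\Lambda$ vanishing on a layer in characteristic
$p$.

\begin{exm}
Let $q=1$ and $\kk=\C$, and consider the arrangement defined by
\[
xyz(x+y+z)(x+y-z)(x-y+z)(x-y-z).
\]
Let $\FF$ consist of the three coordinate lines and the six triple points.
Each coordinate line contains two triple points, and each of the other lines
contains three.  So $\FF$ is balanced, with all weights equal to $1$.  Any two
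of the last four lines meet on a coordinate line.  It follows that
\[
G_\FF=\{\bone,\ (1,1,1,-1,-1,-1,-1)\}.
\]
Up to the ordering of the lines, these two layers form the second
characteristic variety computed in \cite[Section~4]{CS}.
\end{exm}

\section{Elimination of a Variable}
\label{sec:descent}

In this section, we show that one variable can be removed from the complex
$C_\bullet$ after certain elements $t_X-1$ have been inverted.  We assume
throughout that $\ell\le q+2$, as in~\ref{sub:dense}.

\subsection{A Map to $\C^*$}
Fix a primitive vector $\lambda\in K^\vee$, and set
\[
g=\prod_{i=1}^nf_i^{\lambda_i}:U\to\C^*,\qquad
\Lambda_0=\Z[\ker\lambda],\qquad
\delta_\lambda=\prod_{X\in\DD,\ \lambda_X>0}(t_X-1).
\]
The map induced by $g$ on first homology is $\lambda$, and $\Lambda$ is a
Laurent polynomial ring in one variable over $\Lambda_0$.

We use two standard facts.  First, there is a finite set $Z\subset\C^*$ over
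whose complement $g$ is a locally trivial fibration~\cite{Ve}.  Second,
blowing up the dense flats in order of increasing dimension yields a smooth
projective compactification $Y$ of $U$; see \cite{DP}, \cite{STV}.  Its
boundary is a simple normal crossing divisor, with one component $E_X$ for
each $X\in\DD$.  A meridian of $E_X$ has class $e_X$, so $g$ has order
$\lambda_X$ along $E_X$.

Let $\Delta_\epsilon=\{0<|z|<\epsilon\}$ and
$N_\epsilon=g^{-1}(\Delta_\epsilon)$.  We only consider values of $\epsilon$
smaller than the modulus of each point of $Z$.  All inclusions between the
spaces $N_\epsilon$ are then homotopy equivalences.

\begin{lem}
\label{lem:acyclic}
The homology of $N_\epsilon$ with local coefficients in
$\Lambda[\delta_\lambda^{-1}]$ vanishes in all degrees.
\end{lem}

\begin{proof}
The space $N_\epsilon$ is semialgebraic, so the homology in question is
computed by a finite complex of finitely generated free modules.  The lowest
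non-zero homology module of such a complex survives modulo some maximal ideal.
By duality over a field, it thus suffices to prove that
$H^*(N_\epsilon;\LL)=0$ whenever $\LL$ is a rank one local system on $U$, over
any field, with non-trivial monodromy about each $E_X$ for which
$\lambda_X>0$.

Let $j:U\to Y\times\C$ be the map $j(x)=(x,g(x))$.  We claim that the stalks
of $Rj_*\LL$ vanish on $Y\times\{0\}$.  Given $y\in Y$, choose local
coordinates centered at $y$ in which the boundary is $z_1\cdots z_r=0$.  Then
\[
g=u\,z_1^{a_1}\cdots z_r^{a_r},
\]
where $u$ is a unit and $a_i=\lambda_{X_i}$ for the corresponding flats $X_i$.

If no $a_i$ is positive, $|g|$ is bounded away from zero near $y$.  Small
neighborhoods of $(y,0)$ then miss $j(U)$, and the stalk is zero.

Otherwise, say $a_1>0$.  Multiplying $z_1$ by an $a_1^{\text{th}}$ root of
$u$, we may assume that $u=1$.  The preimages under $j$ of a basis of
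neighborhoods of $(y,0)$ are the sets
\[
\{z\mid z_1\cdots z_r\ne0,\ \ |z_i|<\eta\text{ for all }i,\ \
|z_1|^{a_1}\cdots|z_r|^{a_r}<\eta\}.
\]
These conditions are convex in the variables $\log|z_1|,\dots,\log|z_r|$.  So
each such set is the product of the torus $(S^1)^r$ with a contractible space.
The monodromy of $\LL$ along the first circle is non-trivial.  By the
K\"unneth formula, the cohomology of the set with coefficients in $\LL$
vanishes.  This proves the claim.

The projection $Y\times\C\to\C$ is proper.  By proper base change,
\[
\varinjlim_{\epsilon\to0}H^*(N_\epsilon;\LL)
=H^*(Y\times\{0\};Rj_*\LL)=0 .
\]
Since all maps in the direct system are isomorphisms, the lemma follows.
\end{proof}

\begin{thm}
\label{thm:descent}
There is a non-negatively graded complex $D_\bullet$ of free
$\Lambda_0$-modules, with finitely generated homology, and a chain homotopy
equivalence
\[
C_\bullet\otimes_\Lambda\Lambda[\delta_\lambda^{-1}]\simeq
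D_\bullet\otimes_{\Lambda_0}\Lambda[\delta_\lambda^{-1}].
\]
\end{thm}

\begin{proof}
Choose a ray $\rho$ from the origin which misses $Z$, and put
$P=\C^*\setminus\rho$ and $U_1=g^{-1}(P\cup\Delta_\epsilon)$.  We first check
that the inclusion $U_1\subset U$ is a homotopy equivalence.  Let $\Sigma$ be
the set of points of modulus at least $\epsilon/2$ in a closed sector about
$\rho$, chosen narrow enough to miss $Z$.  The fibration $g$ is trivial over
$\Sigma$.  Both $\Sigma$ and the slit region $\Sigma\cap(P\cup\Delta_\epsilon)$
strongly deformation retract onto $\partial\Sigma$.  Lifting these
retractions, we see that both $U$ and $U_1$ deformation retract onto
$g^{-1}(\C^*\setminus\operatorname{int}\Sigma)$.

By excision, the inclusion of pairs
\begin{equation}
\label{eq:pairs}
\bigl(g^{-1}(P),\,g^{-1}(P\cap\Delta_\epsilon)\bigr)\subset(U,N_\epsilon)
\end{equation}
therefore induces an isomorphism on homology with coefficients in $\Lambda$.

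The function $g$ has a logarithm on $U'$, and the deck transformation
$\gamma\in K$ adds $2\pi\sqrt{-1}\,\lambda(\gamma)$ to it.  The preimage of
$P$ under the exponential map is a disjoint union of horizontal strips.  Let
$W\subset U'$ be the preimage of one of them under $\log g$.  Since $\lambda$
is primitive, the part of $U'$ lying over $g^{-1}(P)$ is the disjoint union of
the translates $\gamma W$, for $\gamma\in K/\ker\lambda$.  Let $D_\bullet$ be
the singular chain complex of $W$, relative to its part over
$\Delta_\epsilon$.  This is a complex of free $\Lambda_0$-modules, and the
equivariant chain complex of the first pair in~\eqref{eq:pairs} is
$D_\bullet\otimes_{\Lambda_0}\Lambda$.  The homology of $D_\bullet$ is
finitely generated, because $H_*(U,N_\epsilon;\Lambda)$ is finitely generated
and $\Lambda$ is faithfully flat over $\Lambda_0$.

We now have chain maps
\[
C_\bullet\longrightarrow C_\bullet(U,N_\epsilon;\Lambda)
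\longleftarrow D_\bullet\otimes_{\Lambda_0}\Lambda .
\]
The second is a quasi-isomorphism.  By Lemma~\ref{lem:acyclic}, the first
becomes one after $\delta_\lambda$ is inverted.  A quasi-isomorphism between
non-negatively graded complexes of free modules is a chain homotopy
equivalence.
\end{proof}

For $s\in\kk^*$, write $s^\lambda=(s^{\lambda_1},\dots,s^{\lambda_n})\in T$.

\begin{cor}
\label{cor:descent}
With notation as above, the following hold.
\begin{enumerate}
\item There is a finitely generated $\Lambda_0$-module $B^0$ such that
$B_q[\delta_\lambda^{-1}]\cong
B^0\otimes_{\Lambda_0}\Lambda[\delta_\lambda^{-1}]$.
\item If $\delta_\lambda$ vanishes neither at $\bt$ nor at $\bt s^\lambda$,
then $b_q(\bt)=b_q(\bt s^\lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $B^0=H_q(D_\bullet)$ and use flatness.  For (2), note that $\bt$
and $\bt s^\lambda$ define the same homomorphism $\Lambda_0\to\kk$.
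\end{proof}

\section{Fitting Ideals and Associated Primes}
\label{sec:fitting}

In this section, we let $\lambda$ vary, and so remove all the variables that
are not accounted for by the core.

\subsection{Gradings}
Let $\fp\subset\Lambda$ be a prime, with core $\CC=\CC(\fp)$.  Call a
primitive vector $\lambda\in K^\vee$ \emph{adapted} to $\fp$ if it vanishes on
$K_\CC$ and $\lambda_X\le0$ for all $X\in\RR(\fp)$.  In that case, no factor
of $\delta_\lambda$ lies in $\fp$, so $\delta_\lambda\notin\fp$.  Each
$\lambda$ defines a grading of $\Lambda$, in which $\gamma\in K$ has degree
$\lambda(\gamma)$.

\begin{lem}
\label{lem:homog}
An ideal $J\subset\Lambda$ that is homogeneous for every vector adapted to
$\fp$ is generated by elements of the subring $\Z K_\CC$.
\end{lem}

\begin{proof}
We may assume that $K_\CC\ne K$.  Given $h\in J$, write $h=\sum h_c$, where
$h_c$ collects the monomials in the coset $c\in K/K_\CC$.  By
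Lemma~\ref{lem:gordan}, some adapted vector takes distinct values on the
finitely many cosets that occur.  The $h_c$ are the homogeneous components of
$h$ for this grading, so they lie in $J$.  Each is a unit times an element of
$\Z K_\CC$.
\end{proof}

\begin{thm}
\label{thm:fitting}
Let $\fp\subset\Lambda$ be a prime, with core $\CC$.  For every $k$, the
localized Fitting ideal $F_k(B_q)\Lambda_\fp$ is generated by elements of
$\Z K_\CC$.
\end{thm}

\begin{proof}
Let $J=F_k(B_q)\Lambda_\fp\cap\Lambda$, and let $\lambda$ be adapted to $\fp$.
Fitting ideals commute with base change, so Corollary~\ref{cor:descent} gives
$J=F_k(B^0)\Lambda_\fp\cap\Lambda$.  Since $\Lambda$ is a Laurent polynomial
ring over $\Lambda_0$, a primary decomposition of $F_k(B^0)$ extends to a
primary decomposition of $F_k(B^0)\Lambda$ by $\lambda$-homogeneous ideals.
The ideal $J$ is the intersection of those members of this decomposition that
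are contained in $\fp$.  Hence $J$ is $\lambda$-homogeneous.  Now apply
Lemma~\ref{lem:homog}.
\end{proof}

The elements of $\Z K_\CC$ are constant on each coset of the identity
component of $G_\CC$.  Thus the scheme defined by $F_k(B_q)$ coincides near
$\fp$ with a scheme that is invariant under translation along the layer.

\begin{thm}
\label{thm:ass}
Every associated prime of $B_q$, and every associated prime of
$\Lambda/F_k(B_q)$, is a layer prime.
\end{thm}

\begin{proof}
Let $\fp$ be an associated prime of one of these modules, with core $\CC$, and
let $\lambda$ be adapted to $\fp$.  By Corollary~\ref{cor:descent}, the module
has the same localization at $\fp$ as a module induced from $\Lambda_0$,
namely from $B^0$ or from $\Lambda_0/F_k(B^0)$.  So $\fp$ is associated to the
induced module.  That module is graded, and therefore $\fp$ is
$\lambda$-homogeneous.  Lemma~\ref{lem:homog} yields $\fp=\fq\Lambda$, where
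$\fq=\fp\cap\Z K_\CC$.

Write $\fp\cap\Z=(p)$, and let $J\subset\Z K_\CC$ be the ideal generated by
$p$ and the elements $t_X-1$, $X\in\CC$.  Then $J\subseteq\fq$, and
$\Z K_\CC/J$ is the group ring of the finite group $\Gamma_\CC$ over $\Z/(p)$.
This ring is integral over $\Z/(p)$, and $\fq/J$ lies over the zero ideal.
Hence $\fq$ is minimal over $J$.  A prime $\fp'$ of $\Lambda$ with
$J\subseteq\fp'\subseteq\fp$ must then contract to $\fq$, so
$\fp'\supseteq\fq\Lambda=\fp$.  Thus $\fp$ is minimal over $J\Lambda$.
\end{proof}

\subsection{Completions}
\label{sub:exponent}
Let $d_q(L)$ be the least common multiple of the exponents of the groups
$\Gamma_\FF$, as $\FF$ ranges over the balanced families.  Let
$I\subset\Lambda$ be the augmentation ideal.  To recover information about an
Alexander invariant from its $I$-adic completion, one needs to know that it is
separated; see \cite[Section~3]{CS} and~\cite{Su2}.  We obtain a combinatorial
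sufficient condition.

\begin{cor}
If $d_q(L)=1$, then $\bigcap_jI^jB_q=0$.
\end{cor}

\begin{proof}
Under the hypothesis, every layer prime is generated by $p$ and some of the
elements $t_X-1$.  It is therefore contained in the proper ideal $I+(p)$.  By
Theorem~\ref{thm:ass}, no element of $1+I$ is a zero-divisor on $B_q$.  The
assertion follows from Krull's intersection theorem.
\end{proof}

\section{Characteristic Varieties and the Orlik-Solomon Algebra}
\label{sec:charvar}

In this section, we turn to twisted Betti numbers.  We first work over an
arbitrary algebraically closed field $\kk$.

\begin{thm}
\label{thm:betti}
For every $\bt\in T$, we have $b_q(\bt)=\min\{b_q(\bu)\mid\bu\in S(\bt)\}$.
\end{thm}

\begin{proof}
Put $\CC=\CC(\bt)$.  If $K_\CC=K$, the layer is a point and there is nothing
to prove.  Otherwise, the minimum is attained on a non-empty Zariski open
subset of $S(\bt)$.  Choose a non-zero regular function $h$ on $S(\bt)$ which
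vanishes outside this subset, and write
\[
h(\bt\bu)=\sum_{\gamma\in K/K_\CC}c_\gamma\,\bu(\gamma)
\qquad\text{for }\bu\in\Hom(K/K_\CC,\kk^*).
\]
Apply Lemma~\ref{lem:gordan} to the family of flats resonant at $\bt$.  We
obtain a primitive vector $\lambda$, vanishing on $K_\CC$, such that
$\delta_\lambda(\bt)\ne0$, and such that $\lambda$ takes distinct values on
the elements $\gamma$ with $c_\gamma\ne0$.  Then $\bt s^\lambda\in S(\bt)$ for
all $s$, and both $h(\bt s^\lambda)$ and $\delta_\lambda(\bt s^\lambda)$ are
non-zero Laurent polynomials in $s$.  Choose $s\in\kk^*$ at which neither
vanishes.  Then $b_q(\bt s^\lambda)$ is the minimum, and it equals $b_q(\bt)$
by Corollary~\ref{cor:descent}.
\end{proof}

\begin{cor}
\label{cor:components}
Every irreducible component of $V_{q,k}$ is a layer.  In particular, if $\bt$
is an isolated point of $V_{q,k}$, then the vectors $e_X$, $X\in\CC(\bt)$,
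span $K\otimes\R$, and the order of $\bt$ divides the exponent of
$\Gamma_{\CC(\bt)}$.
\end{cor}

\begin{proof}
Let $W$ be a component.  Choose $\bt\in W$ such that the only flats resonant
at $\bt$ are those resonant on all of $W$.  Then $W$ is an irreducible subset
of $G_{\CC(\bt)}$ through $\bt$, so $W\subseteq S(\bt)$.  By
Theorem~\ref{thm:betti}, the irreducible variety $S(\bt)$ lies in $V_{q,k}$.
Hence $W=S(\bt)$.  If $W$ is a point, then $K_{\CC(\bt)}=K$, and $\bt$ is a
character of $\Gamma_{\CC(\bt)}$.
\end{proof}

\subsection{Layers Through the Identity}
Now let $\kk=\C$.  Let $A=H^*(U;\C)$ be the projective Orlik-Solomon algebra,
which depends only on $L$.  A vector $\alpha\in\C^n$ with sum zero defines a
class $\omega_\alpha=\sum\alpha_i\,d\log f_i$ in $A^1$, and multiplication by
this class makes $A$ a complex.  We use the theorem of Esnault, Schechtman,
and Viehweg~\cite{ESV}, as refined in~\cite{STV}, in the following form: for
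all $\alpha$ sufficiently close to zero,
\begin{equation}
\label{eq:esv}
b_q\bigl(\exp(2\pi\sqrt{-1}\,\alpha)\bigr)=\dim H^q(A,\omega_\alpha).
\end{equation}
The right side is unchanged when $\alpha$ is multiplied by a non-zero scalar,
so sign conventions play no role here.

\begin{thm}
\label{thm:formula}
Let $\bt$ be a complex character with $\bone\in S(\bt)$.  There are vectors
$\alpha\in K^\vee$ with $\{X\in\DD\mid\alpha_X=0\}=\CC(\bt)$, and for each of
them
\[
b_q(\bt)=\dim H^q(A,\omega_\alpha).
\]
\end{thm}

\begin{proof}
Put $\CC=\CC(\bt)$.  The hypothesis says that $\bt$ is trivial on $K_\CC$.  So
a flat $X\in\DD$ with $e_X\in K_\CC$ is resonant at $\bt$.  Moreover,
$\CC\cup\{X\}$ is balanced, as in the proof of Lemma~\ref{lem:gordan}, and
hence $X\in\CC$.  It follows that a generic integer vector vanishing on
$K_\CC$ has the required property.

Given such a vector $\alpha$, let $\bu=\exp(2\pi\sqrt{-1}\,\eta\alpha)$, with
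$\eta>0$ small.  The flats resonant at $\bu$ are precisely those in $\CC$, and
$\bu$ is trivial on $K_\CC$.  Thus $S(\bu)=S(\bt)$.
Theorem~\ref{thm:betti} gives $b_q(\bt)=b_q(\bu)$, and \eqref{eq:esv}
completes the proof.
\end{proof}

The vector $\alpha$ is not required to be a logarithm of $\bt$.  Both the
hypothesis and the formula involve only $\bt$ and the lattice.  Recall the
integer $d_q(L)$ from~\ref{sub:exponent}.

\begin{cor}
The formula of Theorem~\ref{thm:formula} applies to every complex character of
finite order prime to $d_q(L)$.  If $d_q(L)=1$, it applies to all complex
characters, and $L$ determines the varieties $V_{q,k}$ in their entirety.
\end{cor}

\begin{proof}
The image of $\bt$ in the component group of $G_{\CC(\bt)}$ has order dividing
$d_q(L)$.  In both cases, this image is trivial.
\end{proof}

\subsection{Milnor Fibers}
The Milnor fiber $F=\{f_1\cdots f_n=1\}$ is a cyclic cover of $U$ of degree
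$n$.  For $\zeta^n=1$, the $\zeta$-eigenspace of the monodromy on $H_q(F;\C)$
has dimension $b_q(\zeta,\dots,\zeta)$.

\begin{cor}
Let $\zeta$ be a root of unity of order $r$ dividing $n$, and let $\CC$ be the
core of the family of flats $X\in\DD$ whose cardinality is divisible by $r$.
Suppose that some $\mu\in K^\vee$ satisfies $\mu_X=0$ for all $X\in\CC$, and
$\mu_i\equiv1\pmod r$ for all $i$.  Then the dimension of the
$\zeta$-eigenspace of $H_q(F;\C)$ is determined by $L$, and is given by
Theorem~\ref{thm:formula}.
\end{cor}

\begin{proof}
The character $(\zeta,\dots,\zeta)=\zeta^\mu$ has core $\CC$, and lies on the
connected subgroup $\{s^\mu\mid s\in\C^*\}$ of $G_\CC$.
\end{proof}

\section{Translated Layers of Line Arrangements}
\label{sec:lines}

In this section, we take $q=1$ and $\kk=\C$, and examine a layer that misses
the identity in two closely related arrangements.

\subsection{Two Arrangements}
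For $\varepsilon=\pm1$, put
\[
P=(x-y)^2(x^2-4z^2)(4y^2-z^2),\qquad
Q_\varepsilon=(x-4\varepsilon y)^2(x^2-z^2)(y^2-z^2).
\]
Let $\A_\varepsilon$ consist of the twelve lines dividing
$P\,Q_\varepsilon\,(x^2-4y^2)$.  Each of the two arrangements has three
quadruple points, at the coordinate vertices, and twelve triple points.  Give
weight $1$ to the eight triple points on the lines $x=\pm2y$, and weight $2$
to the other seven multiple points.  Every line receives total weight $6$, so
these fifteen points form a balanced family $\FF$.

Consider the equations $\alpha_X=0$ for $X\in\FF$.  The eight points of weight
$1$ force $\alpha$ to take equal values on the two lines of each quadratic
factor.  The remaining equations then leave only the multiples of the vector
of orders of $g=P/Q_\varepsilon$.  So $G_\FF$ is one-dimensional.  For both
values of $\varepsilon$, one of its layers is $S=\{\bt(s)\mid s\in\C^*\}$,
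where $\bt(s)$ is given by the following table.
\[
\begin{array}{c|c|c|c|c}
x=\pm2z,\ 2y=\pm z & x=y & x=\pm z,\ y=\pm z & x=4\varepsilon y & x=\pm2y\\
\hline
s & s^2 & -s^{-1} & s^{-2} & -1
\end{array}
\]
This layer does not contain $\bone$.

\begin{prop}
The layer $S$ is contained in $V_{1,1}$ for the arrangement $\A_{1}$, but not
for the arrangement $\A_{-1}$.
\end{prop}

\begin{proof}
The curves $P=0$ and $Q_\varepsilon=0$ are smooth and transverse at
$(2:1:1)$.  Hence every member of the pencil they span is smooth there, and
the exceptional curve over this point is a section of the pencil.  In
particular, the generic fiber of $g:U\to\C^*$ is connected.

For $\varepsilon=1$, expanding both sides gives
\[
P-Q_1=3(x^2-4y^2)(xy-z^2)^2 .
\]
Thus the fiber of $g$ over $1$ is a double conic in $U$.  So $g$ induces a
surjection from $\pi_1(U)$ onto $\Z*\Z_2$, the orbifold fundamental group of
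$\C^*$ with one point of order two.  The character $(s,-1)$ of this group
pulls back to $\bt(s)$.  For $s\ne1$, its first homology is one-dimensional,
by the Mayer-Vietoris sequence.  A surjection of groups is surjective on first
twisted homology, and $V_{1,1}$ is closed.  Hence $S\subseteq V_{1,1}$.

Now let $\varepsilon=-1$, and suppose that $S\subseteq V_{1,1}$.  Every
positive-dimensional component of $V_{1,1}$ is pulled back along a morphism
from $U$ onto a one-dimensional orbifold; see \cite{Ar} and
\cite[Theorem~1]{ACM}.  So all the characters $\bt(s)$ are trivial on the
generic fibers of some such morphism.  Then $g$ has winding number zero around
every puncture of these fibers, and is constant on their components.
Consequently, $\bt(1)$ is trivial on the generic fiber of $g$.  Over the
complement of a finite subset of $\C^*$, it is therefore pulled back from a
rank one local system on the base.

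On the lines $x=2y$ and $x=-2y$, the function $g$ takes the values $1/9$ and
$9$, respectively.  So the sextic $9P-Q_{-1}=0$ contains the line $x=2y$ and
no other line of $\A_{-1}$.  This line passes through $(2:1:1)$, so it has
multiplicity one in the sextic.  The local system on the base thus has
monodromy $-1$ about $1/9$.  Every other component of the sextic meets $U$,
so $\bt(1)$ has trivial monodromy about it.  Each such component must then
have even multiplicity.  But together they form a curve of degree five, a
contradiction.
\end{proof}

\begin{rem}
The lattices of $\A_1$ and $\A_{-1}$ are not isomorphic.  Indeed, for each
quadratic factor, the ratio of the values of $\bt\in G_\FF$ on its two lines
is the same sign $\eta$.  The relations at the triple points and at the first
two coordinate vertices turn the relation at $(0:0:1)$ into $\eta=1$ when
$\varepsilon=1$, and into $\eta^2=1$ when $\varepsilon=-1$.  Accordingly,
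$G_\FF$ has $8$ components in the first case and $16$ in the second.

So this pair is not a counterexample to combinatorial determination.  It shows
that a layer need not be a component, and that the same weights and the same
character values can lead to different outcomes.  By
Corollary~\ref{cor:components} and Theorem~\ref{thm:formula}, the problem
raised in~\cite{CS} comes down to finding one integer, the generic Betti
number, for each layer that misses the identity.  Whether these integers
depend only on the lattice when $q=1$ remains open.
\end{rem}

\end{document}
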